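\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{nt}{Remark}[section]

\newcommand{\oo}{\mathcal O}
\newcommand{\ho}{\hat{\mathcal O}}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\Aff}{\mathbb A^1}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\rk}{rk}

\title{Contou-Carr\`ere symbol, reciprocity laws and pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Osipov's reciprocity laws for a flat proper family of curves over an arbitrary commutative ring. We move one of the two functions in a pencil and observe that the symbol cannot change along the pencil. The proof uses no cohomology, no ample divisors and no \'etale covers. It also shows that the divisors need not meet all components of the fibers, even when the fibers are not reduced. As an application, we obtain from one formula the $2$-cocycles for the actions on Deligne pairings of quintets.
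\end{abstract}

\section{Introduction}

The classical Weil reciprocity law (see \cite[Chapter~III]{Se}) concerns two non-zero rational functions $f,g$ on a smooth projective curve over an algebraically closed field. It says that the product of their tame symbols over all points is $1$. When the divisors of $f$ and $g$ are disjoint, this reads
$$
f((g))=g((f)).
$$

Osipov \cite[Theorem~3.1]{O} extended this law to a flat, proper, finitely presented family of curves $C\to\Spec A$ over any commutative ring $A$. A relative effective Cartier divisor $D\subset C$ gives a symbol $(f,g)_D\in A^*$, whose special cases are the norm maps and the Contou-Carr\`ere symbol \cite{CC}. The basic form of the law is
\begin{equation}\label{law}
(f,g)_D=1\qquad\text{for all}\quad f,g\in\oo_C(C\setminus D)^*.
\end{equation}
It is proved in \cite{O} when $D$ meets every irreducible component of every fiber, and also when the fibers are geometrically reduced.

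That proof, the only one we know in this generality, follows the method of Tate \cite{T} and Arbarello, De Concini and Kac \cite{ACK}. The method was applied to the Contou-Carr\`ere symbol on smooth curves by Anderson and Pablos Romo \cite{AP} and by Beilinson, Bloch and Esnault \cite[\S~3.4]{BBE}. In \cite{O} one shows that $D$ is relatively ample, uses vanishing and base change theorems to represent cohomology by finite projective complexes, and trivializes a homomorphism to a Picard groupoid by the determinants of these complexes. For reduced fibers one first constructs an ample divisor on an \'etale cover. For smooth curves there are also proofs by algebraic $K$-theory, see \cite{MY,OZ}, and P\'al \cite{P} deduced the law of \cite{AP} from Weil's.

In Theorem~\ref{main} we prove \eqref{law}, and with it all five items of \cite[Theorem~3.1]{O}, without either of the two hypotheses. The argument is as follows. The symbol in \eqref{law} does not change when $D$ is enlarged, so we may denote it by $\{f,g\}$. We may assume that $A$ is Artinian and, by bimultiplicativity, that $f$ is non-constant on every component. Then $\Phi_f(x)=\{f+x,g\}$ is an invertible \emph{polynomial} in $x$. The identity $f+x=f\cdot x\cdot(f^{-1}+x^{-1})$ gives
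$$
\Phi_f(x)=\{f,g\}\,x^d\,\Phi_{1/f}(x^{-1})
$$
for an integer $d$. This forces $d=0$, and the constant terms give $\{f,g\}=1$. The proof needs only linear algebra and the standard facts (F1)--(F4) listed below. It uses no result of \cite{O}.

The principle that an invertible function on a linear system is constant is an old one. It is used, for example, in the construction of intersection bundles, see \cite[\S~1.3]{SGA4} and \cite{E}. The case of disjoint divisors on a locally projective family belongs to that theory, see \cite{EF}. Our point is that the principle applies directly to $\{f,g\}$, because this symbol stays invertible when the zeros of $f+x$ collide with $D$. The local computations in Section~\ref{local} are essentially known (see \cite{AP}, \cite[\S~3]{BBE}, \cite[\S~3.2]{O}), and we include their proofs for completeness.

In \cite{O} the reciprocity law is applied to actions of central extensions on line bundles over moduli stacks of quintets. In Theorem~\ref{cocycle} we shorten this application as well.

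\medskip

{\bf Organization of the paper.}
In Section~\ref{sec-symbol} we write the symbol as one finite determinant and derive its properties. In Section~\ref{sec-CC} we compare it with the Contou-Carr\`ere symbol. In Section~\ref{sec-pencil} we study it along a pencil. In Section~\ref{sec-laws} we prove the reciprocity laws. Section~\ref{sec-quint} contains the application to quintets.

\medskip

{\bf Notation and terminology.}
Rings are commutative with unit. Throughout, $C\to\Spec A$ is flat, proper and finitely presented, with fibers of dimension at most~$1$. A \emph{divisor} is a relative effective Cartier divisor, except that the divisor of a meromorphic function or section is a difference of two such. We use the following facts.
\begin{itemize}
\item[(F1)] A proper morphism with finite fibers is finite \cite[Tag~02LS]{Stacks}. In particular, every divisor is finite locally free over $A$.
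\item[(F2)] A locally principal closed subscheme of $C$ is a divisor if and only if it contains no associated point of any fiber \cite[Tags~056P, 062Y]{Stacks}.
\item[(F3)] The family $C$, a divisor $D$ and finitely many units on $C\setminus D$ come by base change from data of the same kind over a Noetherian subring of $A$. See \cite[\S\S~8.5, 8.8, 8.10 and 11.2.6]{EGA}, and \cite[Tag~05M5]{Stacks} for the dimension of the fibers.
\item[(F4)] Finitely many points of a separated Noetherian scheme of dimension at most $1$ lie in an affine open subset \cite[Tag~09NN]{Stacks}.
\end{itemize}
If $f$ is a unit near a divisor $E$, then $f(E)\in A^*$ is the determinant of multiplication by $f$ on $H^0(\oo_E)$. We put $f(E_1-E_2)=f(E_1)f(E_2)^{-1}$.

\section{The determinant symbol and the Contou-Carr\`ere symbol}\label{local}

We define the symbol that appears in the reciprocity laws and compute it.

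\subsection{The symbol of a divisor}\label{sec-symbol}

For a divisor $D$ consider the topological $A$-algebras
$$
\ho_D=\varprojlim_n H^0(\oo_C/\oo_C(-nD)),\qquad
\K_D=\varinjlim_m\varprojlim_n H^0(\oo_C(mD)/\oo_C(-nD)).
$$
If $V$ is an open neighbourhood of $D$, then a unit on $V\setminus D$ gives an element of $\K_D^*$.

A \emph{lattice} is an open $A$-submodule $N\subset\K_D$ such that $\K_D/N$ is projective and $N/N'$ is finitely generated for every open submodule $N'\subset N$. By (F1), the completions of the sheaves $\oo_C(nD)$ are lattices. They form a base of neighbourhoods of $0$. The group $\K_D^*$ acts on the set of lattices, and the quotient of two nested lattices is finite projective.

For lattices $N_1,N_2$ choose a lattice $N'\subset N_1\cap N_2$ and put
$$
\det(N_1\mid N_2)=\Hom_A\bigl(\det(N_1/N'),\,\det(N_2/N')\bigr).
$$
The modules obtained from $N''\subset N'$ are identified by the exterior products $\det(N'/N'')\otimes\det(N_i/N')\simeq\det(N_i/N'')$. We write $\xi\cdot\eta\in\det(N_1\mid N_3)$ for the composition of $\xi\in\det(N_1\mid N_2)$ and $\eta\in\det(N_2\mid N_3)$. Multiplication by $f\in\K_D^*$ carries $\xi$ to an element $f\xi\in\det(fN_1\mid fN_2)$.

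Fix a lattice $N$. The index $d(f)=\rk(N/N')-\rk(fN/N')$ is additive in $f$ and independent of $N$ and $N'$. Locally on $\Spec A$ choose generators $\xi_f$ of $\det(N\mid fN)$, and define $(f,g)_D\in A^*$ by
\begin{equation}\label{def}
\xi_g\cdot g\xi_f=(-1)^{d(f)d(g)}\,(f,g)_D\;\xi_f\cdot f\xi_g .
\end{equation}
The result does not depend on the generators. For $N=\ho_D$ this is the definition of ${\rm Comm}({\mathcal D}et_{C,D})(f,g)$ from \cite[\S~3.2]{O}, written out. The sign is the commutativity constraint for graded lines.

The symbol is antisymmetric. It is bimultiplicative, as one sees by taking $\xi_{ff'}=\xi_f\cdot f\xi_{f'}$ and applying \eqref{def} twice. It is independent of $N$, since for another lattice $N_1$ one can use the generators $\zeta\cdot\xi_f\cdot(f\zeta)^{-1}$, where $\zeta$ generates $\det(N_1\mid N)$. Hence it depends only on the topological $A$-algebra $\K_D$. Finally, it \emph{commutes with any base change} $A\to A'$, because base change replaces $\K_D$ by $\varprojlim_N(\K_D/N)\otimes_AA'$ and tensors the quotients of lattices with $A'$.

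To prove an identity between symbols we may therefore assume that $A$ is local, and we do so for the rest of Section~\ref{local}. Then $D$ is semilocal, so it has an equation $s\in\ho_D$, and $\K_D=\ho_D[1/s]$. Thus every element of $\K_D^*$ is a ratio of elements of $\ho_D\cap\K_D^*$, and the next lemma determines the symbol. It is a special case of the four square identity of \cite[\S~3.2]{AP}. We denote a finite sequence of vectors and its exterior product by the same letter.

\begin{lemma}\label{finite}
Let $a,b\in\K_D^*$ map a lattice $N$ into itself. Let $u$ and $v$ be sequences in $N$ that give bases of $N/aN$ and $N/bN$. Then in $\det(N/abN)$ we have
\begin{equation}\label{formula}
u\wedge av=(a,b)_D\;bu\wedge v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_a:\det(N/aN)\to A$ send $u$ to $1$, and let $\xi_b$ send $v$ to $1$. Then $\xi_a\cdot a\xi_b$ sends $av\wedge u$ to $1$, and $\xi_b\cdot b\xi_a$ sends $bu\wedge v$ to $1$. Now use \eqref{def} and $av\wedge u=(-1)^{d(a)d(b)}u\wedge av$.
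\end{proof}

\begin{prop}\label{rules}
Let $D$ and $E$ be divisors.
\begin{enumerate}
\item\label{r-norm} For $a\in\ho_D^*$ and $b\in\ho_D\cap\K_D^*$ we have $(a,b)_D=\det(a\mid\ho_D/b\ho_D)$. In particular, $(a,g)_D=a^{d(g)}$ for $a\in A^*$ and $g\in\K_D^*$.
\item\label{r-sum} If $D$ and $E$ are disjoint, then $(f,g)_{D+E}=(f,g)_D\,(f,g)_E$ for $f,g\in\K_{D+E}^*$.
\item\label{r-big} If $f,g\in\oo_C(C\setminus D)^*$, then $(f,g)_{D+E}=(f,g)_D$, whether or not $E$ meets $D$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it 1.} This is \eqref{formula} with $u$ empty.

\noindent{\it 2.} We have $\ho_{D+E}=\ho_D\times\ho_E$. By bimultiplicativity it suffices to treat $a,b\in\ho_{D+E}\cap\K_{D+E}^*$ each of which differs from $1$ in one factor only. Choose $u$ and $v$ in the corresponding factors. If these factors coincide, \eqref{formula} is the formula for that factor. Otherwise $av=v$ and $bu=u$, so the symbol is $1$, as required.

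\noindent{\it 3.} Put $R=\ho_{D+E}$ and let $s\in R$ be an equation of $D$. The functions $f,g$ are units of $R[1/s]$, so they are ratios of elements of $R$ that divide a power of $s$. Let $a,b$ be two such elements. Since $R/s^nR=H^0(\oo_{nD})=\ho_D/s^n\ho_D$ for all $n$, we have $R/abR=\ho_D/ab\ho_D$. Hence \eqref{formula} is the same equation for $D+E$ and for $D$.
\end{proof}

By item~\ref{r-big}, for functions $f,g$ that are invertible outside some divisor we may write
$$
\{f,g\}=(f,g)_D,
$$
where $D$ is any such divisor. This \emph{global symbol} is bimultiplicative and commutes with base change.

\subsection{Contou-Carr\`ere symbol}\label{sec-CC}

Any $f\in A((t))^*$ factors uniquely as $f=f_+f_-$, where
$$
f_+=a_0\prod_{i>0}(1-a_it^i),\qquad f_-=t^{\nu(f)}\prod_{i>0}(1-a_{-i}t^{-i}),
$$
$a_0\in A^*$, and the $a_{-i}$ are nilpotent and almost all zero. Let $b_j$ be the corresponding coefficients of $g$, and write $r=\gcd(i,j)$. The Contou-Carr\`ere symbol (see \cite{CC}, \cite[\S~2.2]{O}) is
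\begin{equation}\label{CC}
\CC(f,g)=(-1)^{\nu(f)\nu(g)}\,
\frac{a_0^{\nu(g)}\prod_{i,j>0}\bigl(1-a_i^{j/r}b_{-j}^{i/r}\bigr)^r}
{b_0^{\nu(f)}\prod_{i,j>0}\bigl(1-a_{-i}^{j/r}b_j^{i/r}\bigr)^r}.
\end{equation}

\begin{prop}\label{prop-CC}
Under any isomorphism of topological $A$-algebras $\K_D\simeq A((t))$ we have $(f,g)_D=\CC(f,g)$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{finite} with $N=A[[t]]$. Let $P,Q$ be monic polynomials of degrees $m,n$ whose other coefficients are nilpotent. Then $N/PN=A[t]/(P)$, and we can take $u=(1,\ldots,t^{m-1})$ and $v=(1,\ldots,t^{n-1})$. Both $u\wedge Pv$ and $v\wedge Qu$ equal $1\wedge t\wedge\ldots\wedge t^{m+n-1}$, so $(P,Q)_D=(-1)^{mn}$. Since $f_-$ and $g_-$ are ratios of such polynomials, $(f_-,g_-)_D$ is the sign in \eqref{CC}.

The lemma also gives $(f_+,g_+)_D=1$ and $(f_+,Q)_D=\det(f_+\mid A[t]/(Q))$. On the monomial basis of $A[t]/(t^j-b)$, multiplication by $t^i$ is a weighted permutation with $r$ cycles of length $j/r$. The product of the weights along each cycle is $b^{i/r}$. Therefore
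$$
\det\bigl(1-at^i\mid A[t]/(t^j-b)\bigr)=\bigl(1-a^{j/r}b^{i/r}\bigr)^r .
$$
For nilpotent $b$, almost all factors of $f_+$ act trivially on this module. As $(f_+,t)_D=a_0$ and $1-bt^{-j}=(t^j-b)/t^j$, we see that $(f_+,g_-)_D$ is the numerator in \eqref{CC}. In the same way $(f_-,g_+)_D^{-1}=(g_+,f_-)_D$ is the denominator.
\end{proof}

\section{Pencils and relative reciprocity laws}

We show that the global symbol is an invertible function of the parameter of a pencil, and deduce that it is trivial.

\subsection{The symbol along a pencil}\label{sec-pencil}

In this subsection $A$ is an Artinian local ring with maximal ideal $\m$ and residue field $k$, and the fiber $C_k$ is equidimensional of dimension $1$. The schemes $C$ and $C_k$ have the same points. Put $\Aff=\Spec A[x]$, and let $A(x)$ be its local ring at the generic point $\m A[x]$. The ring $A(x)$ contains $A[x,x^{-1}]$ and all local rings of $\Aff$, and it has the automorphism $x\mapsto x^{-1}$.

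We call a function \emph{non-constant} if its value at every generic point of $C$ is transcendental over $k$.

\begin{prop}\label{pencil}
Let $D$ be a divisor, $U=C\setminus D$ and $f,g\in\oo_C(U)^*$, with $f$ non-constant. Then the symbol $\Phi_f(x)=\{f+x,g\}$ is defined over $A(x)$, it belongs to $A[x]^*$, and $\Phi_f(0)=\{f,g\}$.
\end{prop}

\begin{proof}
Choose $n\ge0$ such that $f$ extends to a section of $\oo_C(nD)$. Let $Z\subset C\times_A\Aff$ be the zero scheme of the section $f+x$ of the pullback of $\oo_C(nD)$. Over $U$ it is the graph of the morphism $-f:U\to\Aff$, which has finite fibers because $f$ is non-constant. So $Z$ is finite over $\Aff$ by (F1), and it contains no generic point of a fiber of $C\times_A\Aff\to\Aff$.

The embedded points of these fibers lie over the embedded points $e$ of $C_k$, and the latter lie in $U$. Let $W\subset\Aff$ be the complement of the finitely many closed points $(-f)(e)$. It is affine, and it contains the origin because $f$ is a unit. By (F2), $Z$ is a divisor over $W$. The functions $f+x$ and $g$ are invertible outside $D+Z$. Hence $\Phi_f\in\oo(W)^*$, and the base change $x\mapsto0$ gives $\Phi_f(0)=\{f,g\}$. \emph{If $C_k$ has no embedded points, the proof is finished.}

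In general it remains to show that $\Phi_f$ is a unit at each point $c\notin W$. Let $B$ be the completion of the local ring $A[x]_c$. Let $\varpi\in A[x]$ lift a uniformizer of the discrete valuation ring $B/\m B$, and put $B'=B[1/\varpi]$. Since $A(x)=A[x]_c[1/\varpi]$ and $A[x]_c/(\varpi^i)=B/(\varpi^i)$ for all $i$, we have $A(x)\cap B=A[x]_c$ in $B'$. So it suffices to prove that $\Phi_f\in B^*$.

The finite $B$-scheme $Z_B$ is a disjoint union of local schemes. Let $Z_1$ be the union of those whose closed point lies on $D$, and let $Z_2=\Spec M$ be the union of the others. Then $Z_2$ is disjoint from $D$. By (F2), $Z_1$ is a divisor over $B$: its closed fiber is supported on $D$, and its other fiber lies over $W$. Items~\ref{r-norm} and~\ref{r-sum} of Proposition~\ref{rules}, applied over $B'$, give
$$
\Phi_f=(f+x,g)_{D+Z_1}\cdot\det(g\mid M\otimes_BB')^{-1}.
$$
The first factor is already defined over $B$, so it lies in $B^*$.

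For the second factor, note that $M$ is flat over $A$. Indeed, $Z_2$ is open in the base change to $B$ of the graph of $-f$, so it is flat over $U$. Choose an exact sequence
$$
0\longrightarrow P_1\longrightarrow P_0\longrightarrow M\longrightarrow0
$$
with $P_0$ free over $B$ of the least possible rank. Then $P_1$ is flat over $A$. The module $P_1/\m P_1$ embeds in $P_0/\m P_0$, so it is free over $B/\m B$. Lifting a basis gives a surjection $B^r\to P_1$. By flatness its kernel vanishes modulo $\m$, and hence vanishes. Thus $P_1$ is free.

Multiplication by $g$ is an automorphism of $M$. By Nakayama's lemma it lifts to an automorphism $G$ of $P_0$, and then $G(P_1)=P_1$. Therefore
$$
\det(g\mid M\otimes_BB')=\det(G\mid P_0)\,\det(G\mid P_1)^{-1}\in B^*. \qedhere
$$
\end{proof}

The last formula is the usual way to take a determinant on a module with a finite free resolution, cf.~\cite{KM}.

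\subsection{Reciprocity laws}\label{sec-laws}

As in \cite{O}, the notation $(f)=D_1-D_2$ means that the relative meromorphic function $f$ generates the sheaf $\oo_C(D_2-D_1)$. Such a function is invertible outside $D_1+D_2$.

\begin{Th}\label{main}
Let $A$ be any ring, and let $C\to\Spec A$ be flat, proper and finitely presented, with fibers of dimension at most $1$.
\begin{enumerate}
\item\label{m1} For every divisor $D$ and all $f,g\in\oo_C(C\setminus D)^*$ we have $(f,g)_D=1$.
\item\label{m2} If moreover $D=D_1+\ldots+D_n$ with pairwise disjoint divisors $D_i$, then
$$
\prod_{i=1}^n(f,g)_{D_i}=(f,g)_D=1 .
$$
\item\label{m3} If $(f)=D_1-D_2$ and $(g)=E_1-E_2$, where $D_1+D_2$ and $E_1+E_2$ are disjoint, then $f((g))=g((f))$.
\item\label{m4} Let $D_1+D_2$, $E_1+E_2$, $H_1,\ldots,H_n$ be pairwise disjoint divisors, and let $\K_{H_i}\simeq A((t_i))$ as topological $A$-algebras. Let $f,g$ be invertible outside the sum of all these divisors, and suppose that $(f)=D_1-D_2$ and $(g)=E_1-E_2$ on the complement of $H_1+\ldots+H_n$. Then
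$$
g(D_1-D_2)\,f(E_1-E_2)^{-1}=\prod_{i=1}^n\CC\nolimits_{H_i}(f,g),
$$
where $\CC_{H_i}$ is the Contou-Carr\`ere symbol of $A((t_i))$.
\end{enumerate}
\end{Th}

\begin{proof}
{\it 1.} By (F3) we may assume that $A$ is Noetherian. By Krull's intersection theorem $A$ then embeds in the product of its Artinian local quotients, so we may assume that $A$ is Artinian local. Isolated points of $C$ do not lie on $D$, and we discard them. We are now in the setting of Section~\ref{sec-pencil}.

Suppose first that $f$ is non-constant. Then so is $f^{-1}$. Over $A(x)$ we have $f+x=f\cdot x\cdot(f^{-1}+x^{-1})$, whence
$$
\Phi_f(x)=\{f,g\}\;x^{d(g)}\;\Phi_{1/f}(x^{-1}).
$$
By Proposition~\ref{pencil}, $\Phi_f$ and $\Phi_{1/f}$ are units of $A[x]$. Modulo $\m$ they are non-zero constants, so $d(g)=0$. Comparing constant terms in $A[x,x^{-1}]$, we obtain
$$
\{f,g\}=\{f,g\}\,\{f^{-1},g\}=1 .
$$

Now let $f$ be arbitrary. By (F4) there is an affine open set $V\subset C\setminus D$ that contains the associated points of $C_k$. On each irreducible component of $V$ pick a closed point that is not associated. By prime avoidance, some $h\in\oo_C(V)$ vanishes at the chosen points and at no associated point. On each component, $h$ and $fh$ have a zero and do not vanish identically. So both are non-constant.

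They are invertible outside a finite set of closed points $q$, none of which is associated. Each such $q$ is the support of a divisor. Indeed, choose an element of the maximal ideal of $\oo_{C,q}$ that is a non-zero-divisor on the fiber. Then $q$ is isolated in its zero scheme, and (F2) applies. Thus the case already treated covers $h$ and $fh$, and
$$
\{f,g\}=\{fh,g\}\,\{h,g\}^{-1}=1 .
$$

\noindent{\it 2.} Combine item~\ref{m1} with item~\ref{r-sum} of Proposition~\ref{rules}.

\noindent{\it 3.} This is the case $n=0$ of item~\ref{m4}.

\noindent{\it 4.} We may assume that $A$ is local. Put $E=E_1+E_2$. Then $f\in\ho_E^*$, and $g$ is a ratio of equations of $E_1$ and $E_2$ in $\ho_E$. Item~\ref{r-norm} of Proposition~\ref{rules} gives $(f,g)_E=f(E_1-E_2)$. By antisymmetry, $(f,g)_{D_1+D_2}=g(D_1-D_2)^{-1}$. Proposition~\ref{prop-CC} gives $(f,g)_{H_i}=\CC_{H_i}(f,g)$. Now apply item~\ref{m2}.
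\end{proof}

\begin{nt}
Items 1--4 of \cite[Theorem~3.1]{O} are these statements under the additional hypothesis that the sum of the divisors meets every irreducible component of every fiber. Item~5 there removes that hypothesis for geometrically reduced fibers. So Theorem~\ref{main} contains all five items.
\end{nt}

\section{Quintets and the Deligne pairing}\label{sec-quint}

We compute the $2$-cocycles of \cite[\S\S~6--7]{O}. The Deligne pairing, the regluing action and the isomorphisms $T$ below are taken as constructed in \cite[\S\S~4--7]{O}. We give a new proof only of the identities that these isomorphisms satisfy.

Let the fibers of $C$ be geometrically reduced and equidimensional of dimension~$1$. Consider data $q=(C,p,L,M,t,e_L,e_M)$. Here $p$ is a section in the smooth locus, $t$ is a formal parameter at $p$, and $e_L,e_M$ are formal trivializations at $p$ of line bundles $L,M$. A quintet is such a collection with only one line bundle. Put $U=C\setminus p$. Meromorphic sections $l$ of $L$ and $m$ of $M$ have expansions $\hat l=l/e_L$ and $\hat m=m/e_M$ in $A((t))$ whenever they are regular on a punctured neighbourhood of~$p$.

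Consider triples $\gamma=(h_1,h_2,\varphi)$, where $h_1,h_2\in A((t))^*$ and $\varphi$ is an automorphism of the topological $A$-algebra $A((t))$. They form a group with the law
$$
\gamma\gamma'=(h_1\varphi(h_1'),\,h_2\varphi(h_2'),\,\varphi\varphi').
$$
This group acts on the data by regluing. In $\gamma q$ the scheme $U$ and the bundles $L|_U$, $M|_U$ are unchanged. The expansions of functions are transformed by $\varphi$, and those of sections become $h_1\varphi(\hat l)$ and $h_2\varphi(\hat m)$.

The Deligne pairing $\langle L,M\rangle_q$ is a line bundle on $\Spec A$. \'Etale locally it is generated by symbols $\langle l,m\rangle$ of meromorphic sections with disjoint divisors, subject to
$$
\langle fl,m\rangle=f((m))\langle l,m\rangle,\qquad
\langle l,gm\rangle=g((l))\langle l,m\rangle .
$$
Call a section \emph{normalized} if its expansion lies in $1+t^nA[[t]]$, where $n$ is large enough for the finitely many elements under consideration. The isomorphism
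$$
T_q(\gamma):\langle L,M\rangle_q\longrightarrow\langle L,M\rangle_{\gamma q},
$$
denoted by $T(h_1,h_2)\,T(\varphi)$ in \cite{O}, consists of three steps: regluing by $\varphi$, then by $h_1$, then by $h_2$. Each step sends $\langle l,m\rangle$ to the symbol of the sections with the same restrictions to $U$, under the following condition. In the first step both sections must be normalized. In the second step $m$ must be normalized, and in the third step $l$ must be, for the data reached at that step.

\begin{Th}\label{cocycle}
For $\gamma=(h_1,h_2,\varphi)$ and $\gamma'=(h_1',h_2',\varphi')$ we have
$$
T_{\gamma'q}(\gamma)\,T_q(\gamma')=\CC\bigl(h_1,\varphi(h_2')\bigr)\;T_q(\gamma\gamma').
$$
\end{Th}

\begin{proof}
We may assume that $A$ is strictly Henselian. Then there are normalized sections whose divisors avoid $p$ and any given divisor $E\subset U$. We recall the argument (cf.~\cite[Proposition~6.2]{O}). Using sections through smooth points, enlarge $E$ so that it meets every component of the closed fiber, and choose a divisor $F$ with the same property that is disjoint from $p+E$. Then $F$ is ample, so $H^1(C,L(rF-np-E))=0$ for large $r$. Hence some section of $L(rF)$ equals $e_L$ on $np$ and is a generator along $E$. Its zero scheme has finite closed fiber, hence finite fibers, and is a divisor by (F2). This gives the required section of $L$, and the same applies to $M$.

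Fix sections $l,m$ whose divisors are disjoint from each other and from $p$. They define meromorphic sections on every translate of $q$, and their divisors $(l)_U$, $(m)_U$ on $U$ do not depend on the translate. On a given translate choose normalized sections $l_0,m_0$ such that $(l_0)$ avoids $(m)_U$, and $(m_0)$ avoids $(l)_U$ and $(l_0)$. Put $f=l/l_0$, $g=m/m_0$ and
$$
\alpha=g((l)_U)\,\langle l,m_0\rangle,\qquad
\beta=f((m)_U)\,\langle l_0,m\rangle .
$$
We express both generators through $\langle l_0,m_0\rangle$ and apply item~\ref{m4} of Theorem~\ref{main}:
\begin{equation}\label{ab}
\alpha/\beta=g((f)_U)\,f((g)_U)^{-1}=\CC\nolimits_p(f,g)=\CC(\hat l,\hat m).
\end{equation}
The last equality holds by item~\ref{r-norm} of Proposition~\ref{rules}, since $l_0,m_0$ are normalized. As $\alpha$ does not involve $l_0$ and $\beta$ does not involve $m_0$, formula \eqref{ab} shows that neither depends on these choices.

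By their definition, the first two steps of $T$ preserve $\alpha$, and the third preserves $\beta$. The third step multiplies $\hat m$ by $h_2$. So \eqref{ab} gives
\begin{equation}\label{T}
T_q(\gamma)\,\alpha_q=\CC\bigl(h_2,\,h_1\varphi(\hat l)\bigr)\,\alpha_{\gamma q},
\end{equation}
and likewise for every translate of $q$. Put $a=h_1'\varphi'(\hat l)$, the expansion of $l$ in $\gamma'q$. By \eqref{T}, the ratio of $T_{\gamma'q}(\gamma)T_q(\gamma')$ to $T_q(\gamma\gamma')$ is
$$
\frac{\CC(h_2',a)\,\CC(h_2,h_1\varphi(a))}{\CC(h_2\varphi(h_2'),\,h_1\varphi(a))}
=\CC\bigl(h_1,\varphi(h_2')\bigr).
$$
Here we used that $\CC$ is invariant under $\varphi$, which follows from Proposition~\ref{prop-CC}.
\end{proof}

\begin{nt}
The case $\varphi=\varphi'=1$ is \cite[Theorem~6.1]{O}, and the case $h_1=h_2=1$ gives \cite[Proposition~7.1]{O}. To obtain \cite[Theorem~7.1]{O}, let each of $\lambda_1,\lambda_2$ be one of the $1$-cocycles $\Lambda(h,\varphi)=h$ and $\Omega(h,\varphi)=d\varphi(t)/dt$. The first describes the regluing of the line bundle of a quintet. The second describes that of $\Omega_{C/A}$ for smooth $C$, since a form with expansion $w\,dt$ acquires the expansion $\varphi(w)\,d\varphi(t)$. The map $\sigma=(h,\varphi)\mapsto(\lambda_1(\sigma),\lambda_2(\sigma),\varphi)$ is a homomorphism. Along it the cocycle of Theorem~\ref{cocycle} pulls back to
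$$
\langle\lambda_1,\lambda_2\rangle(\sigma,\sigma')=\CC\bigl(\lambda_1(\sigma),\,\varphi(\lambda_2(\sigma'))\bigr).
$$
Thus the central extensions defined by $\langle\Lambda,\Lambda\rangle$, $\langle\Lambda,\Omega\rangle$ and $\langle\Omega,\Omega\rangle$ act on the three corresponding Deligne pairings.
\end{nt}

\end{document}
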